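\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\tak}{\operatorname{tak}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cI}{\mathcal I}
\newcommand{\cR}{\mathcal R}

\begin{document}

\title{On the Number of Recursive Calls of Takeuchi's Function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Takeuchi numbers $T_n$ measure the running time of a classical benchmark for recursion. Knuth asked for their asymptotic behavior in 1991, and Prellberg conjectured that $T_n\sim C_T B_n\exp(W(n)^2/2)$, where $B_n$ is the Bell number and $W$ is Lambert's function. We prove this conjecture, extend it to a complete asymptotic expansion, and express $C_T$ as an explicit integral.

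The generating function diverges. Adapting a method of Bodini, Genitrini, Gittenberger and Wagner, we guess the growth from an approximate Borel transform, divide by the guess, and study a first-order equation for the quotient.

The proof covers all equations $X(z)=a(z)X(f(z))+b(z)$ with convergent $a,b,f$ such that $f(z)=z+z^2+\cdots$, $a(0)=0$ and $a'(0)>0$.
\end{abstract}

\maketitle

\section{Introduction}

\emph{Takeuchi's function} is a function of three integers defined by a nested recursion~\cite{Ta78}. Its value is easy to describe, but an evaluation that follows the definition makes a huge number of calls, even on small arguments. This has made it a standard test for implementations of recursive languages. Knuth~\cite{Kn91} analyzed its cost on a one-parameter family of inputs. For the resulting \emph{Takeuchi numbers} $T_n$ he found a linear recurrence with full history and proved
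\[
e^{n\ln n-n\ln\ln n-n}<T_n<e^{n\ln n-n+\ln n}
\]
for large $n$. He left a more precise description of the growth as an open problem.

Prellberg~\cite{Pr01} took up this problem. From numerical data and a heuristic ansatz he conjectured
\begin{equation}\label{conj}
T_n\sim C_T\,B_n\,e^{W(n)^2/2},\qquad C_T=2.2394331040\ldots,
\end{equation}
where $B_n$ is the $n$th Bell number and $W(n)e^{W(n)}=n$. He also predicted correction terms and an analogous formula for a family of related recurrences. The number $C_T$ is known as the Takeuchi--Prellberg constant (\emph{cf.}~\cite[Sec.~5.8]{Fi03}). In a later talk~\cite{Pr02} he outlined how the leading term can be derived, for a whole class of functional equations, from analytic iteration theory and the saddle point method. The idea of writing the constant as a contour integral against a solution of a homogeneous equation goes back to that talk. To our knowledge this derivation has remained formal, and no complete proof of \eqref{conj} has been published.

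In this paper we prove \eqref{conj} together with an expansion to all orders and an explicit formula for $C_T$. These results are instances of a theorem on the equation
\begin{equation}\label{funeq}
X(z)=a(z)\,X(f(z))+b(z),
\end{equation}
where $f$ is tangent to the identity and $a$ has a simple zero at the origin. The theorem includes an integral for the constant and a criterion for its positivity.

\medskip
Our method comes from the case $a(0)\ne0$. Equations of that kind count chains in the partition lattice, treated by Lengyel~\cite{Le84} and by Babai and Lengyel~\cite{BL92}, and increasing trees with repeated labels, treated by Bodini, Genitrini, Gittenberger and Wagner~\cite{BGGW}. The latter authors guess the growth of the coefficients from an approximate Borel transform. They then rescale, prove an \emph{a priori} bound, and solve a first-order differential equation with a small correction term. We follow this plan in a situation where the Borel transform has no singularity at all.

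\subsubsection*{Outline of the paper}
Section~\ref{basics} defines the Takeuchi numbers and states the results. In Section~\ref{main} we compute the Borel transform of \eqref{funeq}, guess the growth of its solution, prove the guess, and identify the constant. Section~\ref{family} deals with Prellberg's family of recurrences.

\section{Basic concepts and statement of the results}\label{basics}

\begin{definition}
For integers $x,y,z$ let
\[
\tak(x,y,z)=\begin{cases} y&\text{if }x\le y,\\
\tak\bigl(\tak(x-1,y,z),\tak(y-1,z,x),\tak(z-1,x,y)\bigr)&\text{otherwise.}\end{cases}
\]
The \emph{Takeuchi number} $T_n$ counts how often the second case is used in the evaluation of $\tak(n,0,n+1)$, when all arguments are evaluated and no value is stored.
\end{definition}

The only fact we need about these numbers is Knuth's recurrence~\cite{Kn91}: $T_0=0$ and
\begin{equation}\label{rec}
T_{n+1}=\sum_{k=0}^n\left[\binom{n+k}{n}-\binom{n+k}{n+1}\right]T_{n-k}+\sum_{k=1}^{n+1}\frac1{k+1}\binom{2k}k .
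\end{equation}
The sequence begins with $0,1,4,14,53,223,1034,5221,28437,165859$.

\begin{theorem}\label{thm:tak}
Let $w=W(n)$. There are a constant $C_T>0$ and rational functions $r_1,r_2,\dots$ such that, for every $N\ge0$,
\[
T_n=C_T\,B_n\,e^{w^2/2}\left(1+\sum_{m=1}^N\frac{r_m(w)}{n^m}+O\bigl(n^{-N-1/2}\bigr)\right),
\qquad r_1(w)=-\frac{w^2(2w+3)}{2(w+1)^2}.
\]
The constant is
\[
C_T=\frac{e}{2\pi i}\int_{2-i\infty}^{2+i\infty}\frac{y^3\,\Omega(y)}{(y-1)(y^2-y+1)}\,dy,
\qquad
\Omega(y)=\lim_{m\to\infty}\Gamma(y_m)\,e^{-(\ln y_m)^2/2}\prod_{j=0}^{m-1}\frac{y_j-2}{(y_j-1)^2},
\]
where $y_0=y$ and $y_{j+1}=y_j^2/(y_j-1)$.
\end{theorem}

For the general statement, let $a,b,f$ be holomorphic near $0$, with complex coefficients, and suppose that
\begin{equation}\label{hyp}
f(z)=z+z^2+(1+\rho)z^3+\cdots,\qquad \frac{a(z)}{f(z)}=\theta\,(1+\alpha z+\cdots),\qquad\theta>0.
\end{equation}
Any other positive coefficient of $z^2$ in $f$ can be made equal to $1$ by scaling $z$. Since $a(0)=0$, equation \eqref{funeq} has exactly one formal solution $X(z)=\sum X_nz^n$. We compare it with the Bell polynomials $B_n(\theta)=n!\,[t^n]e^{\theta(e^t-1)}$.

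\begin{theorem}\label{thm:gen}
Assume \eqref{hyp} and define $w>0$ by $\theta we^w=n$. There are a constant $D$ and rational functions $r_0=1,r_1,r_2,\dots$, the latter independent of $b$, such that for every $N\ge0$
\begin{equation}\label{expansion}
X_n=e^{\theta}B_n(\theta)\,e^{\rho w^2/2+\alpha w}\left(D\sum_{m=0}^N\frac{r_m(w)}{n^m}+O\bigl(n^{-N-1/2}\bigr)\right).
\end{equation}
The constant $D$ is the integral in Proposition~\ref{prop:const}. It is positive if $a,b,f$ have nonnegative coefficients and $b\neq0$.
\end{theorem}

\section{Analysis of the Takeuchi numbers}\label{main}

\subsection{The method}

We write $\hat X(t)=\sum X_nt^n/n!$ for the Borel transform of a formal series $X$. In \cite{BGGW} the transform has a finite radius of convergence, and only the first few terms of the recurrence matter. In \eqref{rec} the relevant indices $k$ are close to $\ln n$, and $\hat T$ is an entire function of doubly exponential growth.

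We therefore rescale the transform itself instead of its coefficients. An approximate transform of the recurrence suggests a function $E(t)$, and the quotient $\hat X/E$ satisfies a first-order equation with a small right-hand side. An \emph{a priori} bound shows that this quotient has a limit, and the same equation then gives all correction terms. The saddle point method takes the place of the Tauberian theorem used in \cite{BGGW}.

\subsection{The generating function and its Borel transform}

For $f(z)=(1-\sqrt{1-4z})/2$, the bracket in \eqref{rec} is the ballot number $[z^{n+1}]f(z)^{n-k+1}$. Hence $T(z)=\sum T_nz^n$ satisfies
\begin{equation}\label{takeq}
T(z)=f(z)\,T(f(z))+\frac{f(z)-z}{z(1-z)}.
\end{equation}
This is \eqref{funeq} with $\theta=1$, $\alpha=0$ and $\rho=1$.

In the general case define $\eps(z)=\rho z+O(z^2)$ and polynomials $\kappa_j$ by
\[
\frac1{f(z)}=\frac1z-1-\eps(z),\qquad \frac{a(z)}{f(z)}\,e^{s\eps(z)}=\sum_{j\ge0}\kappa_j(s)z^j .
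\]
Thus $\kappa_0=\theta$ and $\kappa_1(s)=\theta(\alpha+\rho s)$. Apply Cauchy's estimate on a circle whose radius is a small multiple of $1/(1+|s|)$. It gives a constant $M$ with
\begin{equation}\label{kappa}
|\kappa_j(s)|\le\theta M^j(1+|s|)^j\qquad(j\ge0,\ s\in\mathbb C).
\end{equation}
We take $M$ so large that also $|\hat b(t)|,|\hat b'(t)|\le Me^{M|t|}$. The kernel
\[
K(t,s)=\sum_{j\ge0}\kappa_j(s)\frac{(t-s)^j}{j!}
\]
is then entire, and
\begin{equation}\label{Kbound}
|K(t,s)|\le\theta e^{M(1+|s|)|t-s|},\qquad|\partial_tK(t,s)|\le\theta M(1+|s|)\,e^{M(1+|s|)|t-s|}.
\end{equation}
The next lemma is a form of the composition rule of resurgence theory (\emph{cf.}~\cite{MS16}). We denote by $I$ the integration from $0$ to $t$.

\begin{lemma}\label{lem:volterra}
The function $\hat X$ is entire and satisfies
\begin{equation}\label{volterra}
\hat X(t)=\hat b(t)+\int_0^tK(t,s)\,e^s\hat X(s)\,ds .
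\end{equation}
\end{lemma}

\begin{proof}
The integral equals $\sum_jI^{j+1}[\kappa_je^t\hat X]$. Under the Borel transform, $I$ corresponds to multiplication by $z$, and $I[t^pe^t]$ corresponds to $p!\,v^{p+1}$ with $v=z/(1-z)$. Expanding $e^{s\eps}$, we see that $\sum_jI^{j+1}[\kappa_je^tt^m/m!]$ is the transform of
\[
\frac af\sum_{p\ge0}\binom{m+p}{p}\eps^pv^{m+p+1}=\frac af\left(\frac v{1-\eps v}\right)^{m+1}=af^m .
\]
So \eqref{volterra} is equivalent to \eqref{funeq} as an identity of formal series. The $m$th term of the Neumann series of \eqref{volterra} is $O(c^m/m!)$ on any fixed disc, with $c$ depending on the disc. Hence there is an entire solution, and its Taylor series must be $\hat X$.
\end{proof}

\subsection{The growth of the solution -- heuristics}

For small $k$ the bracket in \eqref{rec} is close to $\binom nk\bigl(1+k(k-1)/n\bigr)$. Let us use this approximation for all $k$ and drop the inhomogeneous term. The transformed recurrence reads
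\[
\hat T'(t)\approx e^t\hat T(t)+\int_0^ts\,e^s\hat T(s)\,ds .
\]
The first term alone would give the Bell numbers. It also suggests that $e^s\hat T(s)\approx\hat T'(s)$, so the integral should be about $t\hat T(t)$. We arrive at $\hat T'\approx(e^t+t)\hat T$. The same reasoning applied to \eqref{volterra} leads to the guess that $\hat X$ behaves like a multiple of
\[
E(t)=\exp\left(\theta e^t+\frac\rho2t^2+\alpha t\right).
\]
This argument proves nothing, and we keep only the definition of $E$.

\subsection{The growth of the solution -- asymptotics}

We begin with a rough bound that holds in every direction.

\begin{lemma}\label{lem:ray}
For $r\ge0$ and real $\varphi$ let $\gamma=\max(\cos\varphi,1/2)$. Then
\[
|\hat X(re^{i\varphi})|\le M\exp\left(\frac\theta\gamma e^{\gamma r}+Mr(1+r)\right).
\]
\end{lemma}

\begin{proof}
Put $u(p)=e^{-M(1+r)p}|\hat X(pe^{i\varphi})|$ for $0\le p\le r$. By \eqref{Kbound} and \eqref{volterra} we have $u(p)\le M+\theta\int_0^pe^{\gamma q}u(q)\,dq$. Gronwall's lemma gives the claim.
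\end{proof}

The precise analysis takes place in the convex set
\[
S=\left\{t\in\mathbb C:\ |\Im t|\le\tfrac12\min(\Re t,1)\right\}.
\]
Throughout this subsection $x=\Re t$, integrals from $0$ to $t$ are taken along the segment, and $O$-estimates in $t$ are uniform on $S$. Note that $|t|\le2x$ on $S$.

\begin{lemma}\label{lem:int}
For fixed $j\ge0$ and $\beta>0$,
\[
\int_0^t|t-s|^je^{\beta(1+x)|t-s|}\left|\frac{e^sE(s)}{E(t)}\right||ds|=O(e^{-jx}).
\]
\end{lemma}

\begin{proof}
Let $v=|t-s|$, so that $x-\Re s\ge v/2$. Along the segment, the argument of $e^u\,du$ is at most $\frac12+\arctan\frac12<\frac\pi3$ in absolute value. Therefore
\[
\Re(e^t-e^s)\ge\tfrac12\bigl(e^x-e^{\Re s}\bigr)\ge\tfrac18e^x\min(v,1).
\]
So the integrand is at most $v^je^x\exp\bigl(-\frac\theta8e^x\min(v,1)+O((1+x)v)\bigr)$. The range $v\le1$ contributes $O(e^{-jx})$, and the range $1\le v\le2x$ contributes a doubly exponentially small amount.
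\end{proof}

Now we rescale. Differentiating \eqref{volterra}, we find that $Y=\hat X/E$ satisfies
\begin{equation}\label{ode}
Y'=\cR Y+\frac{\hat b'}E,
\end{equation}
where the correction operator $\cR$ is defined for entire functions $Z$ by
\[
\cR Z(t)=\int_0^t\partial_tK(t,s)\,\frac{e^sE(s)}{E(t)}\,Z(s)\,ds-(\alpha+\rho t)Z(t).
\]
The choice of $E$ makes this operator small. To express this, let $\cA_l$, for $l\in\mathbb Z$, be the space of entire functions $Z$ for which there are polynomials $Q_l,Q_{l+1},\dots$ with
\[
Z(t)=\sum_{m=l}^NQ_m(t)e^{-mt}+O\bigl(e^{-(N+1/2)x}\bigr)\qquad\text{for all }N\ge l-1.
\]

\begin{lemma}\label{lem:R}
\textup{(i)} For $l\ge0$ the operator $\cR$ maps $\cA_l$ into $\cA_{l+1}$.

\textup{(ii)} For each $\mu\ge0$ there is a constant $c_\mu$ such that, for all entire $Z$ and all $t\in S$,
\[
|\cR Z(t)|\le c_\mu e^{-x/2}\left(|Z(t)|+\max_{u\in[0,t]}e^{-\mu\Re(t-u)}|Z'(u)|\right).
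\]
\end{lemma}

\begin{proof}
(i) Put $\cI Z=I[EZ]/E$. Then
\begin{equation}\label{Rsum}
\cR Z=\sum_{j\ge1}\cI^j[\kappa_je^tZ]-(\alpha+\rho t)Z .
\end{equation}
By Lemma~\ref{lem:int}, $Z=O(e^{-\nu x})$ implies $\cI Z=O(e^{-(\nu+1)x})$ for any real $\nu$. For a polynomial $Q$, integration by parts gives
\begin{equation}\label{parts}
\theta\,\cI[Qe^{-mt}]=Qe^{-(m+1)t}-\cI\Bigl[\bigl(Q'+(\alpha+\rho t-m-1)Q\bigr)e^{-(m+1)t}\Bigr]+O(1/|E|).
\end{equation}
Iterating this, we see that $\cI$ maps $\cA_l$ into $\cA_{l+1}$ and divides the first polynomial by $\theta$.

Let $Z\in\cA_l$ with $l\ge0$. The $j$th summand in \eqref{Rsum} lies in $\cA_{l+j-1}$. For $j=1$ its first polynomial is $(\alpha+\rho t)Q_l$, and this cancels against the last term of \eqref{Rsum}. By \eqref{kappa}, the terms $j>N$ of $\partial_tK$ add up to at most $\theta L^{N+1}|t-s|^Ne^{L|t-s|}$, where $L=M(1+|t|)$. By Lemma~\ref{lem:int} they contribute $O((1+x)^de^{-Nx})$ for some $d$. As $N$ is arbitrary, (i) follows.

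(ii) Write
\[
\cR Z(t)=Z(t)\,\cR1(t)+\int_0^t\partial_tK(t,s)\frac{e^sE(s)}{E(t)}\bigl(Z(s)-Z(t)\bigr)\,ds .
\]
By (i) we have $\cR1=O(e^{-x/2})$. The difference $|Z(s)-Z(t)|$ is at most $|t-s|e^{\mu|t-s|}$ times the maximum in the statement. By \eqref{Kbound} and Lemma~\ref{lem:int} with $j=1$, the integral is $O((1+x)e^{-x})$ times that maximum.
\end{proof}

The following lemma contains the \emph{a priori} bound for the rescaled function.

\begin{lemma}\label{lem:stab}
Let $Z$ be entire with $Z'-\cR Z=O(e^{-\nu x})$ for some $\nu\ge1/2$. Then $Z(t)$ has a finite limit as $t\to\infty$ in $S$. If this limit is $0$, then $Z=O(e^{-\nu x})$.
\end{lemma}

\begin{proof}
Let $m(\xi)$ be the maximum of $|Z'|$ on $S\cap\{x\le\xi\}$. Then $|Z(t)|\le|Z(0)|+2x\,m(x)$. Lemma~\ref{lem:R}(ii) with $\mu=0$ yields
\[
|Z'(t)|\le c_0e^{-x/2}(1+2x)\,m(x)+O(1).
\]
The factor in front of $m(x)$ is at most $1/2$ for $x\ge x_0$, say. Hence $m(\xi)\le\max\bigl(m(x_0),\,m(\xi)/2+O(1)\bigr)$, so $m$ is bounded. A second application of Lemma~\ref{lem:R}(ii) gives $Z'=O(e^{-x/3})$, and the limit exists.

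Suppose that the limit is $0$ and that $Z'=O(e^{-\mu x})$ with $\mu>0$. Integration along horizontal rays gives $Z=O(e^{-\mu x})$. Lemma~\ref{lem:R}(ii) then improves the exponent for $Z'$ to $\min(\mu+1/2,\nu)$. After finitely many steps we reach $\nu$.
\end{proof}

\begin{proposition}\label{prop:borel}
There are a constant $D$ and polynomials $P_0=1,P_1,P_2,\dots$, the latter independent of $b$, such that for every $N\ge0$
\[
\hat X(t)=E(t)\left(D\sum_{m=0}^NP_m(t)e^{-mt}+O\bigl(e^{-(N+1/2)x}\bigr)\right)\qquad(t\in S).
\]
\end{proposition}

\begin{proof}
We choose the polynomials so that $Y_N=\sum_{m\le N}P_me^{-mt}$ satisfies $Y_N'-\cR Y_N\in\cA_{N+1}$. For $N=0$ this holds by Lemma~\ref{lem:R}(i). Suppose it holds for $N$, and let $Q$ be the coefficient of $e^{-(N+1)t}$ in $Y_N'-\cR Y_N$. By the same lemma it suffices to take for $P_{N+1}$ the polynomial solution of $P'-(N+1)P=-Q$.

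The term $\hat b'/E$ in \eqref{ode} decays faster than any exponential. So $Y$ has a limit $D$ by Lemma~\ref{lem:stab}. The second part of that lemma, applied to $Z=Y-DY_N$ with $\nu=N+1/2$, gives the error term.
\end{proof}

We now return to the coefficients. Let $g(t)=e^{\rho t^2/2+\alpha t}$, $\vartheta=w\frac d{dw}$ and $\psi_j=\vartheta^j(\theta e^w)$. Each $\psi_j$ is $e^w$ times a polynomial in $w$. In particular $\psi_1=n$ and $\psi_2=n(w+1)$.

\begin{lemma}\label{lem:saddle}
The expansion \eqref{expansion} holds with the constant $D$ of Proposition~\ref{prop:borel}, and
\begin{equation}\label{r1}
\frac{r_1(w)}n=P_1(w)e^{-w}+\frac{\psi_3}{2\psi_2^2}\,\frac{\vartheta g(w)}{g(w)}-\frac1{2\psi_2}\,\frac{\vartheta^2g(w)}{g(w)} .
\end{equation}
\end{lemma}

\begin{proof}
We split Cauchy's integral
\[
X_n=\frac{n!}{2\pi w^n}\int_{-\pi}^\pi\hat X(we^{i\varphi})\,e^{-in\varphi}\,d\varphi
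\]
at $|\varphi|=\varphi_0=e^{-2w/5}$. For $w\ge2$ the function $e^{\gamma w}/\gamma$ increases on $[1/2,1]$. At $\gamma=\cos\varphi_0$ it equals $e^w-(\frac12+o(1))we^{w/5}$. By Lemma~\ref{lem:ray}, the integrand on the outer arc is therefore $O\bigl(|E(w)|\exp(-\theta e^{w/5})\bigr)$, which is negligible.

For large $n$ the central arc lies in $S$. There, with $t=we^{i\varphi}$, we have $x=w+o(1)$, $g(t)=g(w)(1+o(1))$ and
\[
\theta e^t-in\varphi=\theta e^w-\frac{\psi_2}2\varphi^2+\sum_{j\ge3}\psi_j\frac{(i\varphi)^j}{j!}.
\]
The last sum is $O(w^3e^w|\varphi|^3)=o(1)$. So the error term of Proposition~\ref{prop:borel} contributes $O\bigl(|E(w)|\psi_2^{-1/2}e^{-(N+1/2)w}\bigr)$ to the integral.

In the main term substitute $\varphi=\xi\psi_2^{-1/2}$, take out the factor $E(w)e^{-\xi^2/2}$, and apply Taylor's formula to the rest. After sufficiently many terms the remainder is at most $e^{-(N+1)w}$ times a polynomial in $|\xi|$. The range of $\xi$ contains $[-e^{w/10},e^{w/10}]$ and may be replaced by $\mathbb R$. Odd powers of $\xi$ integrate to zero, so only integer powers of $\psi_2$ remain. This gives
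\begin{equation}\label{raw}
X_n=\frac{n!\,E(w)}{w^n\sqrt{2\pi\psi_2}}\left(D\sum_{m=0}^N\tilde r_m(w)e^{-mw}+O\bigl(e^{-(N+1/2)w}\bigr)\right)
\end{equation}
with rational functions $\tilde r_m$ and $\tilde r_0=1$.

The same computation applies to $e^\theta B_n(\theta)$, whose exponential generating function is $\exp(\theta e^t)$. Divide the two expansions, taken to order $N+1$, and use $e^{-w}=\theta w/n$. This yields \eqref{expansion}. At first order, the terms that involve neither $P_1$ nor a derivative of $g$ cancel in the quotient. The Gaussian moments of $(i\varphi)^2$ and $(i\varphi)^4$ are $-1/\psi_2$ and $3/\psi_2^2$, so the remaining terms are those in \eqref{r1}.
\end{proof}

\subsection{The constant}

We pass to the variable $y=1/z$. Let $F(y)=1/f(1/y)=y-1-\eps(1/y)$ and let $G$ be its inverse near infinity. Then
\[
G(y)=y+1+\frac\rho y+O(y^{-2}),\qquad
J(y):=a\!\left(\frac1{G(y)}\right)G'(y)=\frac\theta y\left(1+\frac\alpha y+O(y^{-2})\right).
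\]
Fix a large $R$ such that all these functions and $b(1/y)$ are holomorphic for $|y|>R-2$, and such that $|G(y)-y-1|\le1/4$ on the half-plane $\Pi=\{\Re y\ge R\}$. For $y\in\Pi$ let $y_0=y$ and $y_{j+1}=G(y_j)$, and put
\[
\Omega_0(y)=\frac{\Gamma(y)\,\theta^{-y}}{g(\ln(y/\theta))},\qquad
\Omega(y)=\lim_{m\to\infty}\Omega_0(y_m)\prod_{j=0}^{m-1}J(y_j).
\]

\begin{lemma}\label{lem:omega}
The limit exists and is holomorphic on $\Pi$. It satisfies
\[
\Omega(y)=J(y)\,\Omega(G(y)),\qquad\Omega(y)=\Omega_0(y)\left(1+O\left(\frac{\ln|y|}{|y|}\right)\right).
\]
\end{lemma}

\begin{proof}
Let $\ell=\ln(y/\theta)$. When $y$ is replaced by $G(y)$, the logarithm of $\Gamma(y)\theta^{-y}$ increases by $\ell+\rho\ell/y$ and that of $g(\ell)$ by $(\rho\ell+\alpha)/y$. Both statements hold up to $O(|y|^{-2}\ln|y|)$, the first by Stirling's formula. Hence
\[
p(y):=J(y)\frac{\Omega_0(G(y))}{\Omega_0(y)}=1+O\bigl(|y|^{-2}\ln|y|\bigr).
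\]
From $|y_j-y-j|\le j/4$ we get $|y_j|\ge(|y|+j)/3$. So $\Omega(y)=\Omega_0(y)\prod_{j\ge0}p(y_j)$, where the product converges uniformly. Both assertions follow.
\end{proof}

In particular $\Omega$ decays exponentially in vertical strips. For a function $h$ that is holomorphic and of polynomial growth in a right half-plane, the integral
\[
\Lambda(h)=\frac1{2\pi i}\int_{c-i\infty}^{c+i\infty}h(y)\,\Omega(y)\,dy
\]
is therefore the same for all large $c$. Deform the line into its image under $G$, substitute, and use Lemma~\ref{lem:omega}. This gives the invariance
\begin{equation}\label{inv}
\Lambda\bigl(a(1/y)\,h(F(y))\bigr)=\Lambda(h).
\end{equation}

\begin{proposition}\label{prop:const}
We have $\displaystyle D=\frac1{2\pi i}\int_{R-i\infty}^{R+i\infty}b(1/y)\,\Omega(y)\,dy$.
\end{proposition}

\begin{proof}
For large $\tau>0$ consider the truncated Borel sum $h_\tau(y)=y\int_0^\tau e^{-ty}\hat X(t)\,dt$ and its defect
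\[
\Delta_\tau(y)=b(1/y)+a(1/y)\,h_\tau(F(y))-h_\tau(y).
\]
By \eqref{inv} we have $\Lambda(\Delta_\tau)=\Lambda(b(1/y))$ for every $\tau$. We evaluate the left-hand side on the line $\Re y=c$ with $c=\theta e^\tau$, and let $\tau\to\infty$.

Put $L=M(1+\tau)$, so that $c>2L$ for large $\tau$. For $0\le s\le\tau$ and $\Re y=c$, termwise integration is justified by \eqref{kappa} and gives
\[
a(1/y)F(y)e^{-sF(y)}=e^se^{-sy}\sum_{j\ge0}\kappa_j(s)y^{-j}=e^s\,y\int_s^\infty K(t,s)e^{-ty}\,dt .
\]
Also $b(1/y)=y\int_0^\infty e^{-ty}\hat b(t)\,dt$. In $\Delta_\tau$ the range $t\le\tau$ cancels by \eqref{volterra}, and we obtain
\[
\Delta_\tau(y)=y\int_\tau^\infty e^{-ty}u(t)\,dt,\qquad u(t)=\hat b(t)+\int_0^\tau K(t,s)e^s\hat X(s)\,ds .
\]
Here $u(\tau)=\hat X(\tau)$. Since $\hat X=O(|E|)$, the bound \eqref{Kbound} and Lemma~\ref{lem:int} give $u'(t)=O\bigl(Le^{L(t-\tau)}|E(\tau)|\bigr)$ for $t\ge\tau$. One integration by parts now shows that, uniformly on the line,
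\[
\Delta_\tau(y)=e^{-\tau y}\bigl(\hat X(\tau)+O(L|E(\tau)|/c)\bigr)=e^{-\tau y}E(\tau)\,(D+o(1)).
\]

Write $y=c+i\sqrt c\,v$. By Lemma~\ref{lem:omega},
\[
\Lambda(\Delta_\tau)=\frac1{2\pi}\int_{-\infty}^\infty(D+o(1))\,\sqrt c\,e^c\,\Gamma(y)\,c^{-y}\,
\frac{g(\tau)}{g\bigl(\tau+\ln(1+iv/\sqrt c)\bigr)}\,dv .
\]
For fixed $v$ the integrand tends to $D\sqrt{2\pi}\,e^{-v^2/2}$ by Stirling's formula. The last quotient is at most $\exp(O(\tau|v|/\sqrt c))$ in modulus. In the product
\[
\left|\frac{\Gamma(c+i\eta)}{\Gamma(c)}\right|^2=\prod_{j\ge0}\left(1+\frac{\eta^2}{(c+j)^2}\right)^{-1}
\]
keep only the factors with $j\le c+|\eta|$. This gives $|\Gamma(y)|\le\Gamma(c)\exp\bigl(-v^2/(16+16|v|)\bigr)$. So dominated convergence applies, and the limit is $D$.
\end{proof}

For the Bell numbers we have $a=f=z/(1-z)$ and $b=1$. Then $\Omega=\Gamma$, and the integral has the expected value $1/e$.

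\begin{proof}[Proof of Theorem~\ref{thm:gen}]
In view of Lemma~\ref{lem:saddle} and Proposition~\ref{prop:const}, only the positivity remains to be shown. Assume that $a,b,f$ have nonnegative coefficients and $b\ne0$. Let $X^{(m)}$ be the solution of \eqref{funeq} with $z^m$ in place of $b$, and let $D_m=\Lambda(y^{-m})$ be its constant. Since $X^{(m)}$ has nonnegative coefficients, $D_m\ge0$.

Equation \eqref{funeq} is a recurrence with nonnegative coefficients. Induction on $n$ gives $X_n\ge X_mX^{(m)}_n$, and hence $D\ge X_mD_m$ for all $m$. Moreover $X_{m+1}\ge\theta X_m$, so $X_m>0$ for all large $m$. Thus it suffices to show that $D_m\neq0$ for infinitely many $m$.

Suppose that $D_m=0$ for all $m>m_0$. The function
\[
\Theta(\zeta)=\Lambda\left(\frac1{y^{m_0}(y-\zeta)}\right),
\]
computed on a line to the right of $\zeta$, is entire. Its Taylor coefficients at $0$ are the numbers $D_m$ with $m>m_0$, so $\Theta=0$. But for large real $\zeta$ we can move the line to $\Re y=R$ and obtain $\Theta(\zeta)=\zeta^{-m_0}\Omega(\zeta)+O(1)$. This is unbounded by Lemma~\ref{lem:omega}, a contradiction.
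\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tak}]
The three series in \eqref{takeq} have nonnegative coefficients. So Theorem~\ref{thm:gen} gives the expansion with $C_T=eD>0$.

From $f-f^2=z$ we get $\eps(z)=f(z)/z-1=z+2z^2+\cdots$. Hence $\kappa_1(t)=t$ and $\kappa_2(t)=2t+t^2/2$. By \eqref{Rsum} and \eqref{parts}, the coefficient of $e^{-t}$ in $\cR1$ is $-(1+t^2)+\kappa_2(t)$. So $P_1'-P_1=-t^2/2+2t-1$, which gives $P_1(t)=t^2/2-t$. Now \eqref{r1} becomes
\[
\frac{r_1(w)}n=e^{-w}\left(\frac{w^2}2-w+\frac{w^3+3w^2+w}{2(w+1)^2}-\frac{w^3+2w}{2(w+1)}\right)=-\frac{w^2(2w+3)}{2n(w+1)^2}.
\]

Finally, in this case
\[
G(y)=\frac{y^2}{y-1},\qquad a\!\left(\frac1{G(y)}\right)=\frac1y,\qquad J(y)=\frac{y-2}{(y-1)^2},\qquad
b\!\left(\frac1{G(y)}\right)=\frac{y^2}{(y-1)(y^2-y+1)}.
\]
Substitute $G(y)$ for $y$ in Proposition~\ref{prop:const} and use $\Omega(G(y))G'(y)=y\,\Omega(y)$. This gives the stated integrand on a line far to the right. For $\Re y>1$ we have $\Re G(y)\ge\Re y+1$. So the limit defining $\Omega$ exists and is holomorphic in this half-plane, and it decays exponentially in vertical strips within $\Re y\ge2$. We may therefore move the line to $\Re y=2$.
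\end{proof}

\section{Generalized binomial recurrences}\label{family}

Prellberg~\cite{Pr01} also studied the sequences defined by $A_0=1$ and
\[
A_{n+1}=\sum_{k=0}^n\binom{n+\lambda k}{k}A_{n-k},
\]
which reduce to the Bell numbers for $\lambda=0$. Let $q=q(z)$ be the power series solution of $q=z(1+q)^{1+\lambda}$. The classical identity \cite[(5.61)]{GKP}
\[
\sum_{k\ge0}\binom{m+(1+\lambda)k}{k}z^k=\frac{(1+q)^{m+1}}{1-\lambda q}
\]
turns the recurrence into
\[
A(z)=1+\frac{f(z)}{1-\lambda q(z)}\,A(f(z)),\qquad f(z)=z(1+q(z)).
\]
Since $q=z+(1+\lambda)z^2+\cdots$, condition \eqref{hyp} holds with $\theta=1$ and $\alpha=\rho=\lambda$. This leads to the form of the asymptotics that Prellberg conjectured.

\begin{theorem}
There is an entire function $C(\lambda)$ such that for every fixed $\lambda\in\mathbb C$, with $w=W(n)$,
\[
A_n=B_n\exp\left(\lambda\Bigl(\frac{w^2}2+w\Bigr)\right)\bigl(C(\lambda)+O(n^{-1/2})\bigr),
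\]
and this extends to a complete expansion as in \eqref{expansion}. We have $C(\lambda)>0$ for $\lambda\ge0$ and for $\lambda=-1$. In particular, the zeros of $C$ form a discrete set.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm:gen} and put $C=eD$. For $\lambda$ in a bounded set, $q$ is holomorphic in $(z,\lambda)$ on a fixed disc in $z$. So $R$ and the estimates of Lemma~\ref{lem:omega} can be chosen uniformly, and the integral of Proposition~\ref{prop:const} is holomorphic in $\lambda$.

For $\lambda\ge0$ the coefficients $[z^n]q=\frac1n\binom{(1+\lambda)n}{n-1}$ are positive, so $a$ and $f$ have nonnegative coefficients. For $\lambda=-1$ the equation is $A(z)=1+zA(z+z^2)$. In both cases the positivity criterion applies.
\end{proof}

\section{Conclusion}

Knuth's question has the answer that Prellberg predicted. By \eqref{raw} and Stirling's formula it can be written without Bell numbers as
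\[
T_n\sim\frac{C_T}{\sqrt{1+w}}\exp\left(n\Bigl(w-1+\frac1w\Bigr)+\frac{w^2}2-1\right),\qquad w=W(n).
\]
The factor $e^{w^2/2}$, which separates $T_n$ from $B_n$, grows faster than any power of $n$. Theorem~\ref{thm:gen} shows that it comes from the cubic coefficient of the substitution $f$ alone.

The expansion is accurate already for small $n$. At $n=9$ the quotient $T_n/(B_ne^{w^2/2})$ is about $1.92$, while $C_T(1+r_1(w)/n)$ is about $1.93$. Here we use Prellberg's numerical value of $C_T$, whose digits we have not certified.

Two questions remain. We have not decided whether $C(\lambda)$ has zeros on the negative real axis. Nor have we treated a zero of $a$ of order $k\ge2$, where the approximate Borel transform leads to a differential equation of order $k$.

\end{document}
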